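\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Heisenberg Symmetry Singles Out the Calogero-Sutherland Interaction among One Dimensional Scale-Invariant Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Trapped fermions in one dimension, with a generic scale-invariant interaction, have been argued to map to decoupled oscillators. We determine when this Heisenberg symmetry is realized in the Hilbert space. The interaction consists of the inverse-square pair potential and arbitrary smooth scale-invariant forces among $3,4,\dots,N$ particles, of any strength, sign and parity. For $N\ge5$, the spectrum fits into finitely many ladders of spacing $\omega$ if and only if \textit{all} the many-body forces vanish. The same holds for $N=4$ when the three-body force is real-analytic, and it fails for $N=3$. The proof uses the phase acquired by a wave packet over one trap period, and its singularity on orbits which graze a triple collision. In two or more dimensions, no non-zero potential of this type has such a spectrum.
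\end{abstract}
\maketitle

Scale invariance, characteristic of the {\it unitary} regime, strongly constrains the collective modes of a trapped gas. A potential obeying $V(\lambda x)=\lambda^{-2}V(x)$ gives rise to an $SO(2,1)$ algebra, and hence to an exact breathing mode at twice the trap frequency $\omega$ \cite{PR,WC}. Together with the center of mass mode \cite{Kohn}, this arranges the levels of a one-dimensional (1-D) system as,
\be
E=\left(\nu+2n+l+\tfrac32\right)\hbar\omega,\qquad n,l=0,1,2,\dots\label{tower}
\ee
The exponents $\nu$ belong to the $N-2$ angular degrees of freedom, and are left undetermined by $SO(2,1)$.

\paragraph*{}For the Calogero-Sutherland (C-S) interaction \cite{CS}, the exponents differ by integers \cite{FLP}, and a similarity transformation takes the system to free oscillators \cite{GP}. Abhinav, Bhamidipati, Vyas and Panigrahi \cite{ABVP} applied this transformation to a generic scaling potential. They inferred a Heisenberg symmetry, with all modes at integral multiples of $\omega$, while cautioning that the construction is formal until square-integrability is checked. Related non-unitary maps for general conformal potentials appear in Refs. \cite{GLP,Gal}. Later exact results, such as the solvable mass ratios of hard-core particles \cite{Harshman} and the phase-space rotation of the C-S gas \cite{Sarkar}, concern particular models.

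\paragraph*{}Two known results bear on which potentials actually have an oscillator spectrum. For three particles there are many, since the angular problem admits isospectral deformations \cite{AM,KS,XG}. On the other hand, Guillemin and Widom \cite{Guillemin,Widom} showed that a {\it smooth} non-constant potential on a sphere must split the degenerate levels. This covers the case of a single $N$-body force with no pair potential. It does not cover forces among fewer than $N$ particles, all of which are singular on the sphere of angular variables.

\paragraph*{}In this paper, we treat the pair potential and the many-body forces of all orders together, and show that the freedom of the three-body problem is lost in larger systems. Adapting Weinstein's averaging method \cite{Weinstein} to the C-S background, we first obtain two necessary conditions on averages along classical orbits. These reduce the problem to the parity-even part of the three-body force. That part is then eliminated by examining orbits close to a triple collision.

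\paragraph*{}With $\hbar=m=\omega=1$ and $x_{ij}=x_i-x_j$, consider $H=H_0+W$ and $V=V_{CS}+W$, where,
\bea
H_0&=&-\tfrac12\nabla^2+\tfrac12x^2+V_{CS},\quad V_{CS}=\sum_{i<j}\frac{g}{x_{ij}^2},\nonumber\\
W&=&\sum_{k=3}^N\ \sum_{i_1<\dots<i_k}w_k(x_{i_1},\dots,x_{i_k}).\label{H}
\eea
Here $g=\alpha(\alpha-1)$ and $\alpha\ge1/2$. Each $w_k$ is real, symmetric, translation invariant, homogeneous of degree $-2$ under positive scalings, and $C^\infty$ except where all its $k$ arguments coincide. For $k=2$ these requirements allow only $g/x_{ij}^2$, while for each $k\ge3$ they leave a free function.

\paragraph*{}It suffices to work in the sector $x_1>\dots>x_N$, from which wave-functions are extended antisymmetrically. The eigenfunctions of $H_0$ are symmetric polynomials times $\psi_0e^{-x^2/2}$, with $\psi_0=\prod_{i<j}|x_{ij}|^\alpha$. Its levels and degeneracies are those of free fermions, shifted to begin at $\epsilon_0=N/2+\alpha N(N-1)/2$ \cite{CS}. Let ${\cal D}$ be the common domain of all powers of $H_0$. We shall see that $W$ is defined on ${\cal D}$, and $H$ may be {\it any} self-adjoint extension from ${\cal D}$. For $V\ge0$, the usual Dirichlet realization is one of these, by Hardy's inequality. Our result is the following.

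\paragraph*{}{\it Let $N\ge5$, or let $N=4$ with $w_3$ real-analytic away from triple coincidence. If $W\ne0$, the spectrum of $H$, reduced modulo $\omega$, has an accumulation point at $\epsilon_0$. Consequently, three statements are equivalent: (i) the spectrum lies in finitely many ladders $E_a+\omega\mathbb Z$; (ii) $H$ is unitarily equivalent to $N$ free trapped fermions, up to an additive constant; (iii) $W=0$.}

\paragraph*{}The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from the C-S spectrum. For the rest, we introduce the evolution over one period,
\be
{\cal M}=e^{-2\pi i(H-\epsilon_0)},\nonumber
\ee
assume that $1$ is not an accumulation point of its spectrum, and prove that $W=0$.

\paragraph*{}The two conditions refer to the free orbits $x(t)=q\cos t+p\sin t$, labeled by the $N$ points $z_i=q_i+ip_i$ of a plane. We write $\av{\cdot}$ for the average over a period. Three particles meet at some time exactly when their points $z_i$ are collinear, and we call $z$ {\it generic} if no three are. Since $(\partial_t^2+1)x_{ij}^{-1}=2|z_{ij}|^2x_{ij}^{-3}$, the vector,
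\be
(\delta_C)_i=-g\sum_{j\ne i}\frac{1}{|z_{ij}|^2\,x_{ij}(t)},\nonumber
\ee
solves $\ddot\delta_C+\delta_C=\nabla V_{CS}$ between collisions. For a smooth symmetric function $S$, each term of,
\be
\nabla S\cdot\delta_C=-g\sum_{i<j}\frac{1}{|z_{ij}|^2}\,\frac{(\partial_i-\partial_j)S}{x_{ij}},\label{quot}
\ee
remains smooth through pair collisions. We claim that, for all generic $z$,
\bea
\av{W}&=&0,\label{C1}\\
{\cal E}:=\av{\nabla W\cdot(\delta_W+2\delta_C)}&=&0.\label{C2}
\eea
Here $\delta_W$ is the periodic solution of $\ddot\delta_W+\delta_W=\nabla W$ without the harmonics $e^{\pm it}$. It exists because differentiating Eq. \ref{C1} in $q$ and $p$ gives $\av{e^{\pm it}\nabla W}=0$. For the same reason, any other periodic solution gives the same ${\cal E}$.

\paragraph*{}To derive these conditions, we need two properties of $H_0$. Both follow from the Dunkl operators \cite{Dunkl,Poly},
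\be
T_j=\partial_j+\alpha\sum_{k\ne j}\frac{1-\sigma_{jk}}{x_{jk}},\nonumber
\ee
where $\sigma_{jk}$ exchanges two coordinates. We use the following standard facts \cite{Rosler}. The $T_j$ commute, and are anti-Hermitian in $L^2(\mathbb R^N,\psi_0^2dx)$. They are diagonalized by a unitary integral transform with bounded kernel. The operator $\frac12\sum_j(x_j^2-T_j^2)$ has a complete set of eigenfunctions, has $x_j\mp T_j$ as ladder operators, and equals $\psi_0^{-1}H_0\psi_0$ on symmetric functions.

\paragraph*{}It follows that any polynomial in $x$ and $T$, applied to $\psi/\psi_0$ with $\psi\in{\cal D}$, has norm at most $C\|H_0^m\psi\|$ for some $m$. The bounded kernel and the Schwarz inequality give a bound of the same form for $\sup(1+x^2)^k|\psi/\psi_0|$, for each $k$. Now $|W|\le CK$, where $K$ is the sum of $r^{-2}$ over all triples and $r$ is the hyperradius of the triple. Since $\psi_0$ contains a factor bounded by $Cr^{3\alpha}$, and $\int_0^1r^{6\alpha-4}\,r\,dr$ converges, we obtain the first property: for some fixed $m$,
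\be
\|K\psi\|\le C\|H_0^m\psi\|,\qquad\psi\in{\cal D}.\label{Kb}
\ee

\paragraph*{}For the second, rescale $x\to x/\sqrt h$, with $h$ an auxiliary small parameter. By scale invariance, the same operators now read,
\be
H=H_0+hW,\quad hH_0=\tfrac12(x^2-h^2\nabla^2)+h^2V_{CS},\nonumber
\ee
and the constant in Eq. \ref{Kb} becomes $C/h$. With $U_t=e^{-itH_0}$, any symmetric polynomial $P$ evolves on ${\cal D}$ as,
\be
U_t^\dagger PU_t=\psi_0\,P(x\cos t-ihT\sin t)\,\psi_0^{-1}.\nonumber
\ee
On moving all exchanges to the right, this becomes a {\it differential} operator inside the sector, polynomial in $h$, $h\nabla$, $x$, $x_{ij}^{-1}$ and $e^{\pm it}$. Its Weyl symbol at $(q,p)$ is,
\bea
&&P(x(t))+h^2\,\nabla P(x(t))\cdot\eta(t)+O(h^3),\label{symb}\\
&&\eta(t)=-\delta_C(t)+\delta_C(0)\cos t+\dot\delta_C(0)\sin t.\nonumber
\eea
Indeed, up to $O(h^4)$, the Heisenberg equation for the symbol is the classical one for $\frac12(p^2+q^2)+h^2V_{CS}$. For small $t$ the classical trajectory is $x(t)+h^2\eta(t)+O(h^4)$, which gives Eq. \ref{symb}. By Eq. \ref{quot}, the displayed coefficients are trigonometric polynomials in $t$, as are those of the symbol. The formula therefore holds for all $t$, even after collisions.

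\paragraph*{}Now fix a generic $z$. After shifting $t$ and relabeling, $q$ lies inside the sector. Let $\varphi\in{\cal D}$ be the packet $\exp[-(x-q)^2/2h+ip\cdot x/h]$, smoothly cut off to a fixed small ball about $q$ and normalized. In the variable $(x-q)/\sqrt h$, operators of the above type act through the Taylor series of their symbols about $z$, each factor $x-q$ or $-ih\nabla-p$ being of order $h^{1/2}$ \cite{Hagedorn}. Thus, in any finite product acting on $\varphi$, a factor whose symbol at nearby points $z'$ is $O(|z'-z|^k+h^{k/2})$ contributes $O(h^{k/2})$ to the norm. All estimates below are uniform for $0\le t\le2\pi$.

\paragraph*{}We next replace $W$ by a polynomial which follows the orbit. Let $s_k=\sum_ix_i^k$, and,
\be
\rho_t(x)=\sum_{k=1}^N\left[s_k(x)-s_k(x(t))\right]^2,\nonumber
\ee
which vanishes only at the permutations of $x(t)$ and grows at infinity. Multiply $W$ by a symmetric, compactly supported cutoff, equal to one near the orbit and zero near triple collisions. By Glaeser's theorem \cite{Glaeser}, this smooth symmetric function equals $\Phi(s_1,\dots,s_N)$ with $\Phi$ smooth, and we may take $\Phi$ compactly supported. Let $P_t(x)$ be the Taylor polynomial of $\Phi$ of degree five about $s(x(t))$, evaluated at $s(x)$. As $\rho_t$ is bounded below wherever the cutoff differs from one,
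\be
|W-P_t|\le C\rho_t^3+C_lK\rho_t^{\,l},\label{Tay}
\ee
for every $l$. With $\hat W_t=U_t^\dagger P_tU_t$, define the truncated Dyson series,
\be
\varphi_t=\sum_{k=0}^3(-ih)^k\!\!\int\limits_{t>t_1>\dots>t_k>0}\!\!\hat W_{t_1}\cdots\hat W_{t_k}\varphi\ d^kt.\label{Dyson}
\ee
The operator $\hat\rho_t=U_t^\dagger\rho_tU_t$ is a sum of squares of operators whose leading symbols vanish at $z$, so each factor $\hat\rho_t$ contributes $O(h)$. Eqs. \ref{Kb} and \ref{Tay}, with $l=m+4$, give,
\bea
\|(W-P_t)U_t\varphi_t\|&\le&C\|\hat\rho_t^3\varphi_t\|+\frac Ch\|H_0^m\hat\rho_t^{\,l}\varphi_t\|\nonumber\\
&=&O(h^3).\nonumber
\eea
Hence $(i\partial_t-H)U_t\varphi_t=O(h^4)$. Since $U_t\varphi_t\in{\cal D}$ and $U_{2\pi}=e^{-2\pi i\epsilon_0}$, Duhamel's formula yields ${\cal M}\varphi=\varphi_{2\pi}+O(h^4)$.

\paragraph*{}To first order this reads,
\be
{\cal M}\varphi=\left(1-2\pi ih\av W\right)\varphi+O(h^{3/2}).\nonumber
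\ee
Being unitary, ${\cal M}$ has a spectral point within $O(h^{3/2})$ of $1-2\pi ih\av W$, for every small $h$. If $\av W\ne0$, these points accumulate at $1$. This proves Eq. \ref{C1}.

\paragraph*{}As Eq. \ref{C1} holds in a neighborhood of $z$, the leading symbol of $\Omega=\int_0^{2\pi}\hat W_t\,dt$ is $O(|z'-z|^6)$. Eq. \ref{symb} and $\av{e^{\pm it}\nabla W}=0$ then give,
\be
\Omega\varphi=-2\pi h^2\av{\nabla W\cdot\delta_C}\varphi+O(h^{5/2}),\nonumber
\ee
and $\Omega^2\varphi=O(h^4)$. The double integral in Eq. \ref{Dyson} is $\frac12\Omega^2+\frac12\int_{t>s}[\hat W_t,\hat W_s]$. The commutator has leading symbol,
\be
-ih\sin(t-s)\,\nabla W(x(t))\cdot\nabla W(x(s)),\nonumber
\ee
at $z$, and $\int_0^t\sin(t-s)\nabla W(x(s))\,ds$ is a periodic solution of the equation for $\delta_W$. The triple integral contributes $(2\pi\av W)^3/6+O(h^{1/2})=O(h^{1/2})$. Collecting terms,
\be
{\cal M}\varphi=\left(1+i\pi h^3{\cal E}\right)\varphi+O(h^{7/2}),\nonumber
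\ee
and the same spectral argument proves Eq. \ref{C2}.

\paragraph*{}Both conditions are inherited by smaller systems. Fix generic $z_1,\dots,z_{N-1}$, and send $z_N$ to infinity along a ray parallel to none of their differences. When particle $N$ crosses the others, they are at distinct positions. The diameters of all clusters of three or more particles are therefore bounded below, uniformly in $t$ and $|z_N|$. So $W$, $\nabla W$ and the quotients $(\partial_i-\partial_j)W/x_{ij}$ stay bounded, the last by the mean value theorem. The terms involving particle $N$ tend to zero for almost every $t$, and the map $\nabla W\mapsto\delta_W$ is bounded in $L^2(dt)$. By dominated convergence, Eqs. \ref{C1} and \ref{C2} hold for $N-1$ particles, and so for every particle number from $3$ to $N$.

\paragraph*{}By induction, Eq. \ref{C1} gives $\av{w_k}=0$ for each $k$ separately. By continuity, $w_k$ integrates to zero over every great circle of the unit sphere in the $(k-1)$-dimensional space of relative coordinates. Funk's theorem \cite{Funk} states that a continuous even function on a two-sphere with this property vanishes. Thus,
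\be
w_k(-x)=-w_k(x),\qquad k\ge4.\label{odd}
\ee

\paragraph*{}The second condition gives the following rule: {\it if $w_3,\dots,w_{k-1}$ vanish, and either $w_k$ is odd or $g=0$, then $w_k=0$.} This step is essentially the smooth case of Refs. \cite{Guillemin,Widom}, and we give a proof for completeness. For $k$ particles, $W=w_k$. The term $\av{\nabla W\cdot\delta_C}$ vanishes, either because $g=0$ or because Eq. \ref{quot} changes sign under $t\to t+\pi$. Take $q,p$ orthonormal in the relative space, which is allowed by continuity. Write $W(x(t))=v(t)=\sum_{m\ne0}v_me^{imt}$, and let $\sum_mu_me^{imt}$ be the component of $\nabla W$ normal to the plane of the orbit. In complex notation, the component in the plane is $e^{it}(-2v+i\dot v)$, which contributes $-\sum_m|v_m|^2(m+2)/m=-\av{v^2}$ to ${\cal E}$. Therefore,
\be
\av{v^2}+\sum_{|m|\ge2}\frac{|u_m|^2}{m^2-1}=|u_0|^2.\label{pos}
\ee
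For $k=3$ there is no normal component, and $v=0$. For $k\ge4$ and fixed $q$, $u_0(p)$ is a tangent vector field on the sphere of unit vectors $p\perp q$, with $u_0(-p)=u_0(p)$. If it had no zero, $u_0/|u_0|$ would be homotopic to the identity, whereas an even map has even degree. At a zero, Eq. \ref{pos} gives $w_k(q)=0$, and $q$ was arbitrary.

\paragraph*{}In view of Eq. \ref{odd}, the result follows by induction once $w_3$ is shown to be odd, and it is already proved for $g=0$. Let $y$, with $y_1+y_2+y_3=0$, be the relative position of particles $1,2,3$, with polar coordinates $(r,\theta)$ and $\theta=0$ on $y_1=y_2$. Since $\av{w_3}=0$,
\be
w:=w_3(x_1,x_2,x_3)=\frac{F'(\theta)}{r^2},\nonumber
\ee
with $F$ smooth and periodic. Subscripts $\pm$ will denote even and odd parts under $x\to-x$. We must show that $F_+$ is constant.

\paragraph*{}Take four or five particles, and let $X=(0,0,0,X_4)$ or $(0,0,0,X_4,X_5)$, with the $X_l$ distinct and non-zero. Let $(e,n)$ be a positively oriented orthonormal frame of the $y$-plane, with $e_1,e_2,e_3$ distinct and non-zero. The orbits,
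\be
x(t)=(X+bn)\cos t+e\sin t,\nonumber
\ee
are generic for small impact parameter $b\ne0$. At $b=0$, the only triple collisions are those of $1,2,3$ at $t=0,\pi$. Let $J$ be the rotation of the $y$-plane by $\pi/2$, so that $Jy\cdot\nabla=\partial_\theta$. Using $\ddot y=-y$ and $r^2\dot\theta=-b$, one checks that,
\be
\delta_w=b^{-2}F(\theta)\,Jy,\label{dw}
\ee
obeys $\ddot\delta_w+\delta_w=(F''Jy-2F'y)/r^4=\nabla w$.

\paragraph*{}Write $W=w+\tilde W$ and $\delta_C=\delta_{\rm in}+\delta_{\rm out}$, where $\delta_{\rm in}$ contains the pairs within $\{1,2,3\}$. As $\partial_t^2+1$ is Hermitian,
\bea
{\cal E}&=&\av{\nabla w\cdot(\delta_w+2\delta_{\rm in})}+\av{\nabla\tilde W\cdot(\delta_{\tilde W}+2\delta_{\rm in})}\nonumber\\
&&+\,2\av{\nabla w\cdot\delta_{\tilde W}}+2\av{\nabla W\cdot\delta_{\rm out}}.\nonumber
\eea
The first term vanishes, by Eq. \ref{C2} for three particles. The function $\tilde W$ is smooth near the limiting orbit and symmetric in $1,2,3$, so $\delta_{\tilde W}$ and the second term are smooth across $b=0$. Let $\chi(t)$ be a narrow, even, $\pi$-periodic cutoff, equal to one near $t=0$. In the last two terms, the parts weighted by $1-\chi$ are smooth in $b$, by Eq. \ref{quot}, and so is $\av{\chi\nabla\tilde W\cdot\delta_{\rm out}}$. Thus ${\cal E}=0$ forces $\av{\chi\nabla w\cdot\delta_R}$ to extend smoothly across $b=0$, where $\delta_R=\delta_{\tilde W}+\delta_{\rm out}$.

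\paragraph*{}On the support of $\chi$, $\delta_R$ is smooth and obeys $\ddot\delta_R+\delta_R=\nabla R$, where $R$ is the sum of all terms of $V$ involving a particle other than $1,2,3$. Insert $\nabla w=\ddot\delta_w+\delta_w$, integrate by parts, and multiply by $b^2$. The terms with derivatives of $\chi$ are smooth, so by Eq. \ref{dw}, $\av{\chi F\partial_\theta R}$ is smooth as well. Adding the contributions of $t$ and $t+\pi$, and using homogeneity with $\tau=\tan t$, we find that,
\bea
I(b)&=&\int\chi(\arctan\tau)\,G(bn+\tau e)\,d\tau,\label{I}\\
G(y)&=&F_+\partial_\theta R_+(X+y)+F_-\partial_\theta R_-(X+y),\nonumber
\eea
extends smoothly across $b=0$.

\paragraph*{}Let $R_j(y)$ be the term of degree $j$ in the Taylor series of $R_+(X+y)$. We now show that the smoothness of $I$ implies, for every $j$,
\be
\Gamma_j:=F_+\,\partial_\theta R_j\ \text{ is a polynomial in }y.\label{key}
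\ee
Expand $R_\pm$ through degree $j$, which splits $G$ into homogeneous terms and a remainder, and consider $I^{(j+1)}(b)-I^{(j+1)}(-b)$ as $b\to0^+$. The remainder has bounded derivatives of order $j+1$, continuous for $y\ne0$, and contributes $o(1)$. A term of degree $i<j$ contributes a multiple of $b^{\,i-j}$ plus $o(1)$, by scaling, since its differentiated integral converges without the cutoff. In degree $j$, the differentiated $F_-$ term is even in $y$ and cancels from the difference, while $\partial_n^{j+1}\Gamma_j$ is odd and of degree $-1$. The whole difference tends to zero, so its constant term vanishes:
\be
{\rm p.v.}\!\int_{-\infty}^{\infty}(\partial_n^{j+1}\Gamma_j)(n+\tau e)\,d\tau=0.\label{pv}
\ee
The principal value is taken at infinity. By continuity, this holds for all frames.

\paragraph*{}With $\zeta=re^{i\theta}$, the parity of $\Gamma_j$ gives a rapidly convergent series $\Gamma_j=\sum_{\mu\in\mathbb Z}c_\mu\zeta^\mu\bar\zeta^{\,j-\mu}$. Rotating the frame by $\beta$ multiplies the $\mu$-th term of Eq. \ref{pv} by $e^{i(2\mu-j)\beta}$, so each term vanishes separately. For $\mu>j$, the function $(\tau+ib)^\mu(\tau-ib)^{j-\mu}$ has its only pole at $\tau=ib$, with residue $\binom{\mu}{j+1}(2ib)^{j+1}$. The principal value integral of its $(j+1)$-th derivative in $b$ is thus,
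\be
i\pi\,(j+1)!\,(2i)^{j+1}\binom{\mu}{j+1}\ne0.\nonumber
\ee
Hence $c_\mu=0$ for $\mu>j$, and by reality also for $\mu<0$. This is Eq. \ref{key}.

\paragraph*{}For $N\ge5$, the cubic term of the five-particle condition suffices. By Eq. \ref{odd}, $w_4$ and $w_5$ do not enter $R_+$, so that,
\bea
R_+&=&R^{(4)}+R^{(5)}+\sum_{i\le3}w_+(x_i,x_4,x_5)+\frac{g}{x_{45}^2},\nonumber\\
R^{(l)}&=&\sum_{i\le3}\frac{g}{x_{il}^2}+\sum_{i<j\le3}w_+(x_i,x_j,x_l),\label{R}
\eea
with $w_+$ the even part of $w_3$. By symmetry, $R_3=\kappa\sum_iy_i^3$, and $\sum_iy_i^3\propto r^3\cos3\theta$. By homogeneity,
\be
\kappa=\kappa_0\left(X_4^{-5}+X_5^{-5}\right)+\tfrac16\,\partial_1^3w_+(0,X_4,X_5),\nonumber
\ee
for a constant $\kappa_0$. If $\kappa\ne0$ for some $X$, Eq. \ref{key} makes $F_+r^3\sin3\theta$ a cubic polynomial. It vanishes on the three lines $\sin3\theta=0$, so it is a multiple of $r^3\sin3\theta$, and $F_+$ is constant. If $\kappa=0$ for all $X$, the limit $X_4\to0$ gives $\kappa_0=0$. Then $w_+$ is quadratic in its first argument, and as it decays at infinity, $w_+=0$. This completes the proof for $N\ge5$.

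\paragraph*{}For $N=4$ we have $R_+=R^{(4)}$, and may assume $g\ne0$. Note that $\partial_\theta\propto x_{23}\partial_1+x_{31}\partial_2+x_{12}\partial_3$. The function $\partial_\theta R_+$ is analytic on the connected region $x_4>x_1,x_2,x_3$, and it diverges as $x_3\to x_4$ with $x_1\ne x_2$. By translation and scale invariance, some $\partial_\theta R_j$ is therefore non-zero. Eq. \ref{key} now gives $F_+=A/B$, with $A,B$ coprime homogeneous polynomials in $y$, and $B$ divides every $\partial_\theta R_j$. In particular, $w_+$ and $R_+$ are rational.

\paragraph*{}Suppose $F_+$ is not constant. Then $B(y)=0$ at some complex $y\ne0$. Since $F_+$ is bounded, neither $y$ nor $a=(y_2-y_3,\,y_3-y_1,\,y_1-y_2)$ is proportional to a real vector. As $\sum_ia_i=0$, no $a_i$ vanishes. All the $\partial_\theta R_j$ are zero at this $y$, so,
\be
\sum_{i\le3}a_i\,\partial_iR_+(y_1,y_2,y_3,x_4)=0,\label{locus}
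\ee
for large $x_4$, and hence identically in $x_4$. This is an analogue of the first locus condition of Ref. \cite{CFV}. On rational functions of $\xi=e^{2i\theta}$, the operator $\partial_\theta=2i\xi\partial_\xi$ never lowers the order of a pole, even at $\xi=0,\infty$. Thus, near the point $y$,
\be
w_+(x_1,x_2,x_3)=\frac{c(x)}{(a\cdot x)^k},\qquad k\ge1,\nonumber
\ee
with $c(x)$ holomorphic and $c:=c(y)\ne0$.

\paragraph*{}Let $x_4\to y_3$ in Eq. \ref{locus}. The terms $w_+(x_i,x_3,x_4)$ stay regular, because a triple with exactly two equal entries is, up to translation, a complex multiple of a real one. The only poles come from $w_+(x_1,x_2,x_4)$ and $g/x_{34}^2$, with leading parts,
\be
-\frac{kc\,(a_1^2+a_2^2)}{a_3^{k+1}(x_4-y_3)^{k+1}}\quad\text{and}\quad\frac{2ga_3}{(x_4-y_3)^3}.\nonumber
\ee
By the symmetry of $w_+$, the limits $x_4\to y_1,y_2$ give the permuted expressions, with the same $c$. For $k=1$, the triple pole cannot cancel. For $k>2$, cancellation needs $a_i^2+a_j^2=0$ for all $i\ne j$, whence $a=0$. For $k=2$, it needs,
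\be
g\,a_i^4+c\,a_i^2=c\,(a_1^2+a_2^2+a_3^2),\qquad i=1,2,3.\nonumber
\ee
The three numbers $a_i^2$ then solve one quadratic equation, so two of them coincide. Up to order, $a$ is proportional to $(1,1,-2)$ or $(1,-1,0)$, both of which are real. Each case is a contradiction, which completes the proof for $N=4$.

\paragraph*{}Two explicit three-body examples illustrate the roles of the two conditions. For $N=3$, the $\nu^2$ in Eq. \ref{tower} are the eigenvalues of,
\be
-\partial_\theta^2+\frac{9g}{\sin^23\theta}+2r^2w_3,\qquad0<\theta<\frac\pi3.\nonumber
\ee
The force $w_3=\lambda/r^2$, with $\lambda>0$, gives $\nu=\sqrt{L^2+2\lambda}$, where $L=3(\alpha+k)$ and $k=0,1,\dots$. These values are infinite in number modulo one. Their shift $\lambda/L$ at large $L$ is just $\av W$ on an orbit of angular momentum $L$, so here Eq. \ref{C1} already fails. In contrast, for $\alpha=3/2$ and large $\lambda$, consider,
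\be
w_3=-\frac1{r^2}\,\partial_\theta^2\ln\left(\lambda+3\cos3\theta-\cos^33\theta\right).\label{iso}
\ee
The derivative of the argument is proportional to $\sin^33\theta$, the square of the angular ground state. This is therefore a known isospectral deformation \cite{AM,KS,XG}, which leaves every $\nu$ unchanged. It is symmetric and real-analytic, so our result cannot extend to $N=3$. Summed over triples, it satisfies Eq. \ref{C1} for every $N$. The proof above shows that it violates Eq. \ref{C2} as soon as a fourth particle is added.

\paragraph*{}Without the trap, the result becomes a statement about scattering. Take $V\ge0$ with the Dirichlet realization, which separates in hyperspherical coordinates. The channel with exponent $\nu$ has a Bessel function of order $\nu$ as its radial solution, and the ratio of outgoing to incoming amplitudes is $e^{-i\pi\nu}$, up to a common phase. The same exponents appear in Eq. \ref{tower}. Under the stated conditions on $N$, the scattering matrix thus has finitely many distinct eigenphases, as for free particles, if and only if $W=0$.

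\paragraph*{}In $d\ge2$ dimensions, even the pair potential is excluded. Let $N\ge2$, and let $V$ be a sum of forces $w_k$, $k\ge2$, with the properties listed after Eq. \ref{H}. Let $H$ be any self-adjoint extension from smooth antisymmetric functions compactly supported away from coincidences. A generic orbit now has no collisions at all. We repeat the derivation with $H_0$ the free oscillator, $W=V$, $\rho_t=|x-x(t)|^2$, and $P_t$ the ordinary Taylor polynomial. Multiplying $U_t\varphi_t$ by a cutoff moving with $x(t)$ costs less than any power of $h$, and antisymmetrizing then places it in the domain of $H$. If the spectrum lies in finitely many ladders, Eqs. \ref{C1} and \ref{C2} follow with $\delta_C=0$. They pass to smaller systems when the ellipse of one particle is scaled to infinity. The argument around Eq. \ref{pos} applies to the lowest non-zero $w_k$, whose relative space has dimension $d(k-1)\ge2$, and gives $V=0$. This makes no statement about zero-range interactions, which are boundary conditions and not part of $V$.

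\paragraph*{}In conclusion, scale invariance alone does not produce the Heisenberg symmetry proposed in Ref. \cite{ABVP}. Among all the interactions of Eq. \ref{H}, with five or more particles, the symmetry is realized by the C-S potential and by no other. Any additional scale-invariant force, however weak, splits the spectrum into infinitely many ladders, although it preserves the center of mass and breathing modes. For four particles the same holds with an analytic three-body force, and we have not determined whether smoothness is enough when $g\ne0$. Many-body forces which are themselves singular at pair collisions, or on further hyperplanes, lie outside the class considered.

\end{document}
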